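\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ex}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\TT}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\II}{\mathcal I}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}

\title{The epidemic curve of the contact process\\ on sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the supercritical contact process, or SIS epidemic, started from a single
vertex of a large random graph with given degrees. Erd\H os--R\'enyi graphs and random
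regular graphs are included. We show that the proportion of infected vertices rises in a
time window of bounded width, along a deterministic curve that is shifted by a random
amount. Both the curve and the shift are expressed in terms of a limit random variable
of the contact process on a Galton--Watson tree. Because vertices can be reinfected,
this process does not have the branching property. We prove a theorem of Kesten--Stigum
type for it, by finding an exact renewal structure along the rays of the tree.
\end{abstract}

\section{Introduction}\label{intro}

Harris~\cite{Harris} introduced the contact process, which is now the standard model
for an infection that confers no immunity. Each infected vertex of a graph recovers at
rate~$1$, and infects each of its neighbours at rate~$\la$. On sparse random graphs, most
attention has been given to how long the infection lasts. Chatterjee \&
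Durrett~\cite{CD} showed that, with power law degrees, it persists for a very long time
for every $\la>0$. The transition between short and long survival was located for random
regular graphs by Mourrat \& Valesin~\cite{MV} and by Lalley \& Su~\cite{LS}, and was
studied for general degrees by Bhamidi, Nam, Nguyen \& Sly~\cite{BNNS}.

Less is known about how the infection becomes established. Lalley \& Su~\cite{LS} proved
a cutoff on the random $d$-regular graph with $n$ vertices, for $\la$ above the critical
value for survival on the $d$-regular tree. There is an $\al>0$ such that, for small
$\e>0$, the infected proportion is negligible until time $(1-\e)\al^{-1}\log n$ and,
barring early extinction, is close to the survival probability at time
$(1+\e)\al^{-1}\log n$. This leaves open both the width of the transition and its shape.
For graphs with unequal degrees, such as the Erd\H os--R\'enyi graph, we know of no proof
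even of the first order statement. In contrast, the whole epidemic curve is known for
models in which each individual is infected at most once; see Barbour \&
Reinert~\cite{BRcurve}, Bhamidi, van der Hofstad \& Komj\'athy~\cite{BHK} and Janson,
Luczak \& Windridge~\cite{JLW}.

Here, we determine the curve for the contact process. Let $G_n$ be the configuration
multigraph on $n$ vertices, obtained by pairing half-edges uniformly at random, and let
$p^{(n)}_k$ be the proportion of its vertices that have degree~$k$. We assume that, for a
probability distribution~$p$,
\begin{equation}\label{degrees}
 \sum_k k|p^{(n)}_k-p_k| = O(n^{-1/2}),\qquad
 \sum_k k^2p^{(n)}_k\to\sum_k k^2p_k,\qquad \sum_k k^3p_k<\infty .
\end{equation}
Write $\mu:=\sum_k kp_k>0$, $q_k:=(k+1)p_{k+1}/\mu$ and $\nu:=\sum_k kq_k$. We work in the
\emph{supercritical} case, meaning that
\begin{equation}\label{super}
 \begin{array}{c}
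 \nu>1,\ \text{and the contact process on the Galton--Watson tree}\\
 \text{with offspring law $q$ survives with positive probability.}
 \end{array}
\end{equation}
For regular graphs of degree $d\ge3$, this is exactly the range of~$\la$ treated
in~\cite{LS}; see Remark~\ref{regular}.

Our main result is Theorem~\ref{main}, a pathwise law of large numbers for the set
$\xi^n_t$ of vertices infected at time~$t$, starting from one uniformly chosen vertex.
It shows that, for every~$x_0$,
\[
 \sup_{0\le t\le\al^{-1}(\log n+x_0)}
 \bigl|\,n^{-1}|\xi^n_t|-h(\al t-\log n+\log W_n)\bigr|\ \to\ 0
 \quad\text{in probability},
\]
where
\begin{equation}\label{h-def}
 h(x):=1-\ex\exp\{-\kappa e^xW\},\qquad h(-\infty):=0 .
\end{equation}
The positive constants $\al$ and $\kappa$, and the law of~$W$, depend only on $p$
and~$\la$. The random variable $W_n$ is determined by the early part of the epidemic, and
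converges in distribution to~$W$. The function $h$ increases from $0$ to
$\zeta:=\pr[W>0]$, which is the probability of survival on the tree that approximates
$G_n$ locally. Thus there is a cutoff with a window of order~$1$, and $h$ is its profile.
Theorem~\ref{simple} gives the same conclusion for simple graphs, including $G(n,\mu/n)$.
We do not give a rate of convergence, and we do not consider later times.

The argument follows the plan that Barbour \& Reinert~\cite{BR} used for gossip
processes. A vertex $v$ is infected at time~$T$ if the process run forwards from the
source meets a dual process run backwards from~$(v,T)$. Each need only be followed until
it has size of order~$\sqrt n$, when it is still close to a process on a tree, and the
number of meetings is approximately Poisson. Repeating the calculation with two backward
processes shows that the infected proportion has small variance, given the early history.
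Duality is also the basis of the proof in~\cite{LS}.

In~\cite{BR}, the local process is a branching process, and its limit random variable is
supplied by a martingale. For the contact process on a tree, a subtree can reinfect its
parent and be reinfected from it, and the standard theory does not apply. On regular
trees, the mean number infected is known to lie between two multiples of an exponential
(Morrow, Schinazi \& Zhang~\cite{MSZ}; Liggett~\cite{Liggett}, Part~I, Section~4), and
Swart~\cite{Swart} has studied the process as seen from a typical infected site. We need
more, and in a random environment. Theorem~\ref{KS} shows that the number of vertices of
each local type, multiplied by $e^{-\al t}$, converges in $L^1$ to a constant multiple of
a single random variable~$W$. As far as we know, this is new even on regular trees.

To prove it, we say that a vertex $x$ \emph{screens} a descendant $y$ if the infection
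that first entered $x$ leads all the way down to~$y$, ahead of anything that enters $x$
later. Screening vertices give an exact renewal equation for first moments, and a short
comparison argument shows that there are enough of them. The decomposition is in the
spirit of Kuczek's~\cite{Kuczek} break points and of Ornstein--Zernike theory~\cite{CCC}.
Bounding the process in a subtree by keeping its parent infected is a device used
in~\cite{BNNS}. The conclusion is modelled on Nerman's~\cite{Nerman} theorem for general
branching processes, expressed using Aldous's~\cite{Aldous} fringe trees.

Section~\ref{branching} treats the process on the tree. The law of large numbers on
$G_n$ is proved in Sections \ref{outline}--\ref{calculations}, and is carried over to
simple graphs in Section~\ref{simple-sect}.

\section{The branching phase}\label{branching}

We use the graphical construction. Each vertex carries a Poisson process of recovery
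marks of rate~$1$, and each directed edge a Poisson process of arrows of rate~$\la$; we
refer to both as \emph{marks}. An \emph{infection path} runs forwards in time, may jump
along arrows, and avoids recovery marks. The process started from a set of space--time
points consists of everything that can be reached from them by infection paths.
A self-avoiding path in the graph is \emph{passable} in a time interval if its edges
carry arrows in the direction of travel, at increasing times in that interval. Erasing
the loops of an infection path leaves a passable path, and
\begin{equation}\label{passable}
 \pr[\text{a given path with $j$ edges is passable in }[0,L]]\le(\la L)^j/j! .
\end{equation}
The letter $C$ denotes a finite constant, whose value may change from line to line.

Let $\TT$ be a Galton--Watson tree, with Ulam--Harris labels, in which the root~$o$ has
offspring law either $p$ or~$q$, and all other vertices have offspring law~$q$. The law
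$q$ has finite variance, by~\eqref{degrees}. Let $\TT_x$ consist of $x$ and its
descendants. For the process $\xi$ started from $(o,0)$, let $\tau(y)$ be the time at
which $y$ is first infected, and put $N(t):=\#\{y\colon\tau(y)\le t\}$. A \emph{stub} at
time $t$ is an edge from a vertex with $\tau\le t$, its \emph{inner end}, to a child with
$\tau>t$. The number of children of $y$ is independent of~$\tau(y)$, and so the number
$B(t)$ of stubs satisfies $\ex B(t)\le C\ex N(t)$. Expectations are always taken over
both the tree and the marks. By~\eqref{passable}, $\ex N(t)\le Ce^{\nu\la t}$. Since a
process confined to a finite set dies out, survival is a.s.\ the same as $N(\infty)=\infty$.

A \emph{planted environment} $\om$ consists of a tree $\TT$ with root law~$q$, its marks,
and a further Poisson process of rate $\la$ on $(0,\infty)$, whose points we call
\emph{entries} and count among the marks. It carries two processes. The \emph{direct}
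process is~$\xi$, started from $(o,0)$. The \emph{echo} is started from all the points
$(o,s)$ for which $s$ is an entry. We write $\s(y)$ and $\s'(y)$ for the times at which
they first reach~$y$, and $N'(t):=\#\{y\colon\s'(y)\le t\}$.

For $x\ne o$, let $\HH_x(t)$ be generated by all marks up to time $t$, and by the
offspring numbers of the vertices outside~$\TT_x$. For a stopping time $S$ of this
filtration, let $\om_x[S]$ be the planted environment formed from $\TT_x$ and its marks
after time~$S$, with the arrows from the parent of $x$ to $x$ as entries, and with time
measured from~$S$. By the strong Markov property,
\begin{equation}\label{fresh}
 \text{on }\{x\in\TT,\,S<\infty\},\quad \om_x[S]\text{ is a copy of $\om$, independent of }\HH_x(S).
\end{equation}
The time at which a process started outside $\TT_x$ first reaches $x$ is such a stopping
time. We write $\om_x:=\om_x[\tau(x)]$, and use a subscript $x$ for quantities computed
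in~$\om_x$. An infection path that ends in $\TT_x$ enters it for the last time by an
arrow at or after time~$\tau(x)$. Hence, within~$\TT_x$,
\begin{equation}\label{sandwich}
 \text{direct process of }\om_x\ \subset\ \xi\ \subset\
 (\text{direct process of }\om_x)\cup(\text{echo of }\om_x).
\end{equation}
In the same way, if $S<\tau(x)$, then $\xi$ is contained within $\TT_x$ in the echo
of~$\om_x[S]$.

\subsection{Growth bounds}\label{growth}

In a planted environment, define
\[
 m(t):=\ex\#\{y\colon\s(y)\le t\},\qquad \hat m(\theta):=\ex\sum_ye^{-\theta\s(y)},
\]
and define $m'$ and $\hat m'$ similarly from~$\s'$. Considering each entry separately gives
\begin{equation}\label{echo}
 m'(t)\le\la\int_0^tm(u)\,du,\qquad \hat m'(\theta)\le\la\theta^{-1}\hat m(\theta).
\end{equation}

\begin{lem}\label{rate}
Let $M(t):=1+\nu\la\int_0^tm(u)\,du$. Then $\al:=\lim_{t\to\infty}t^{-1}\log M(t)$ exists,
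$M(t)\ge e^{\al t}$ for all~$t$, and
\begin{equation}\label{pole}
 \frac{\al\theta}{\nu\la(\theta-\al)}\le\hat m(\theta)<\infty,\qquad\theta>\al .
\end{equation}
Under \eqref{super}, $\al>0$.
\end{lem}

\begin{proof}
The direct process has on average at most $\nu m(t)$ stubs at time~$t$. Beyond each of
them, it is contained in the echo of some $\om_x[t]$. By \eqref{fresh} and~\eqref{echo},
\[
 m(t+s)\le m(t)+\nu m(t)m'(s)\le m(t)M(s).
\]
Integrating over $t$ gives $M(t+s)\le M(t)M(s)$. The first two assertions follow by
subadditivity, and \eqref{pole} then follows from
$\int_0^\infty e^{-\theta t}M(t)\,dt=\theta^{-1}+\nu\la\theta^{-2}\hat m(\theta)$.

Suppose that $\al=0$. The subtrees rooted in generation $k$ are disjoint, so that
\eqref{fresh} and~\eqref{sandwich} give
$\hat m(\theta)\ge\hat m(\theta)\,\ex\sum_{|x|=k}e^{-\theta\s(x)}$ for all $\theta>0$.
Hence $\ex V_k\le1$, where $V_k$ is the number of vertices of generation $k$ that the
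direct process ever infects.

Let $E_j:=\{\liminf_kV_k\ge j\}$. Then $\pr[E_j]>0$. Indeed, because $\nu>1$, there is
positive probability that $j$ vertices of some one generation are infected by paths that
go no deeper, and, by~\eqref{super}, that the processes they start in their own subtrees
all survive. Now list the vertices $x_1,x_2,\ldots$ in order of first infection, and let
$\mathcal K_i$ be generated by the marks up to time $\tau(x_i)$ and the offspring numbers
of $x_1,\ldots,x_{i-1}$. By \eqref{fresh} and~\eqref{sandwich},
$\pr[E_j\mid\mathcal K_i]\ge\pr[E_j]$ on $\{\tau(x_i)<\infty\}$. L\'evy's zero--one law
therefore shows that $E_j$ occurs a.s.\ on survival. By Fatou's lemma,
$j\,\pr[\text{survival}]\le1$ for all~$j$, contradicting~\eqref{super}.
\end{proof}

From now on, \eqref{super} is used only through the facts that $\nu>1$ and $\al>0$.

\subsection{A renewal structure}\label{renewal}

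A vertex $y$ of a planted environment is \emph{clear} if $\s(y)<\infty$ and
$\s(z)<\s'(z)$ for every $z$ on the path from $o$ to~$y$, including its ends. In
particular, $o$ is clear. For $H>0$, a clear vertex $y$ is \emph{$H$-clear} if
$\s'(y)>\s(y)+H$, and is otherwise a \emph{near miss}. For the process $\xi$ on~$\TT$,
we say that $x$ \emph{screens} $y$ if $x\ne o$, $\tau(x)<\infty$, $y\in\TT_x$, and $y$ is
clear in~$\om_x$. Thus every infected vertex other than $o$ screens itself.

\begin{lem}\label{screen}
Suppose that $x$ screens~$y$.
\begin{itemize}
\item[(1)] The vertex $x$ screens every vertex between $x$ and~$y$, and
 $\tau(y)=\tau(x)+\s_x(y)$. The event that $x$ screens $y$ belongs to $\HH_y(\tau(y))$.
\item[(2)] If $z$ is clear in~$\om_y$, then it is clear in~$\om_x$, and the same holds
 with `$H$-clear' for `clear'. In a planted environment~$\om$, both statements also hold
 with $\om$ in place of~$\om_x$, whenever $y\ne o$ is clear.
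\item[(3)] If $y$ is $H$-clear in~$\om_x$, then $\xi$ agrees with the direct process of
 $\om_x$ in $\TT_y$ up to time $\tau(y)+H$.
\end{itemize}
\end{lem}

\begin{proof}
The first sentence of (1), and part~(3), follow from the definitions
and~\eqref{sandwich}. The first hitting times of $y$ and of its ancestors do not depend
on~$\TT_y$, and the comparisons between them that define screening are all decided by
time~$\tau(y)$. This completes~(1).

For (2), the echo of $\om_x$ enters $\TT_y$ only by arrows later than~$\tau(y)$, whereas
its direct process reaches $y$ at time~$\tau(y)$. Hence, for every $w\in\TT_y$,
\[
 \tau(x)+\s'_x(w)\ge\tau(y)+\s'_y(w),\qquad \tau(x)+\s_x(w)\le\tau(y)+\s_y(w).
\]
Apply these to the vertices on the path from $y$ to~$z$. The proof for $\om$ is the same.
\end{proof}

Define a measure $U$ on $[0,\infty)$ by
$U(A):=\ex\#\{y\text{ clear}\colon\s(y)\in A\}$, and let $\hat U$ be its Laplace
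transform. The next lemma is the key estimate. It shows that a positive proportion of
vertices are clear, and that near misses are rare.

\begin{lem}\label{key}
There is an $\e>0$ such that $\hat U(\theta)\ge\e\hat m(\theta)$ for all $\theta>\al$.
Furthermore, for each $H>0$,
\begin{equation}\label{near}
 \ex\sum_{y\text{ a near miss}}e^{-\al\s(y)}<\infty .
\end{equation}
\end{lem}

\begin{proof}
Call $z\ne o$ an \emph{overtaking point} if its parent is clear, $\s'(z)<\infty$ and
$\s'(z)\le\s(z)$. This event belongs to $\HH_z(\s'(z))$. No overtaking point is a
descendant of another, and every vertex that has $\s<\infty$ but is not clear belongs to
$\TT_z$ for some overtaking point~$z$. Put
$\Lambda(\theta):=\ex\sum_ze^{-\theta\s'(z)}$, the sum being over overtaking points.

Within $\TT_z$, the echo of $\om$ contains the direct process of $\om_z[\s'(z)]$, and the
direct process of $\om$ is contained in the union of the two processes of
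$\om_z[\s'(z)]$. Since the subtrees $\TT_z$ are disjoint, \eqref{fresh} gives
\begin{equation}\label{two-ineq}
 \Lambda(\theta)\hat m(\theta)\le\hat m'(\theta),\qquad
 \hat m(\theta)-\hat U(\theta)\le\Lambda(\theta)\{\hat m(\theta)+\hat m'(\theta)\}.
\end{equation}
In view of~\eqref{echo}, the first inequality shows that $\Lambda(\theta)\le\la/\al$ for
$\theta>\al$. Hence $\Lambda(\al)<\infty$, by monotone convergence.

Now repeat the argument conditionally on there being no entry at $o$ in $[0,\Delta]$,
marking the new quantities with a subscript~$\Delta$. The conditioning affects neither
the direct process nor the law of $\om_z[\s'(z)]$, but
$\hat m'_\Delta(\theta)\le\la\theta^{-1}e^{-\theta\Delta}\hat m(\theta)$. Therefore
$\Lambda_\Delta(\theta)\le\la\al^{-1}e^{-\al\Delta}$, and
\[
 \hat m(\theta)-\hat U_\Delta(\theta)\le
 \la\al^{-1}e^{-\al\Delta}(1+\la\al^{-1})\,\hat m(\theta)\le\tfrac12\hat m(\theta)
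\]
for all $\theta>\al$, if $\Delta$ is fixed large enough. Since
$\hat U\ge e^{-\la\Delta}\hat U_\Delta$, we can take $\e=\frac12e^{-\la\Delta}$.

For~\eqref{near}, the times $\s(y)$ and $\s'(y)$, and the event that $y$ is a near miss,
are independent of $\TT_y$ and of the marks inside it. Given that $y$ is a near miss,
there is thus probability at least some $\e_H>0$ that all of the following occur: $y$ has
a first child~$y'$; there is no arrow from $y$ to $y'$ during $[\s(y),\s'(y)]$; and there
is such an arrow within time $1$ after $\s'(y)$, before the next recovery mark at~$y$.
Then $y'$ is an overtaking point, with $\s'(y')\le\s(y)+H+1$. So the left hand side of
\eqref{near} is at most $\e_H^{-1}e^{\al(H+1)}\Lambda(\al)$.
\end{proof}

For $r\ge0$, let $\II_r$ be the set of vertices $x$ with $r<\tau(x)<\infty$ that are not
screened by any other vertex having $\tau>r$. By Lemma~\ref{screen}\,(1),
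$\{x\in\II_r\}\in\HH_x(\tau(x))$. Moreover,
\begin{equation}\label{unique}
 \text{each $y$ with $r<\tau(y)<\infty$ is screened by exactly one }x\in\II_r .
\end{equation}
To see this, take the vertex $x$ nearest to $o$ among those that screen $y$ and have
$\tau>r$. It belongs to $\II_r$ by Lemma~\ref{screen}\,(2), and it screens all the others,
by Lemma~\ref{screen}\,(1).

In a planted environment, call the clear members of $\II_0$ \emph{primitive}, and put
$F(A):=\ex\#\{x\text{ primitive}\colon\s(x)\in A\}$. By Lemma~\ref{screen}, an infected
vertex $y\ne o$ is clear exactly when the vertex of $\II_0$ that screens it is primitive.
With \eqref{fresh}, this gives the renewal equation
\begin{equation}\label{ren-eq}
 U=\delta_0+F*U .
\end{equation}

\begin{lem}\label{moments}
\begin{itemize}
\item[(1)] The measure $e^{-\al t}F(dt)$ is an absolutely continuous probability
 distribution with finite mean.
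\item[(2)] $\sup_{r\ge0}\ex\sum_{x\in\II_r}e^{-\al\tau(x)}<\infty$.
\item[(3)] $\ex N(t)\le Ce^{\al t}$ and $\ex\{N'(t)^2\}\le Ce^{2\al t}$ for all $t\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
For $\theta>\al$, \eqref{ren-eq} gives $1-\hat F(\theta)=1/\hat U(\theta)$. By
Lemma~\ref{key} and~\eqref{pole}, this lies in $(0,C(\theta-\al)]$. Letting
$\theta\downarrow\al$ shows that $\hat F(\al)=1$ and that
$\int te^{-\al t}F(dt)<\infty$. The measure $F$ is absolutely continuous because, for
$x\ne o$, $\s(x)$ is the time of an arrow.

By \eqref{unique} and~\eqref{fresh}, for $\theta>\al$,
\[
 \hat U(\theta)\,\ex\sum_{x\in\II_r}e^{-\theta\tau(x)}
 \le\ex\sum_{y\ne o}e^{-\theta\tau(y)}\le C\hat m'(\theta)\le C\hat U(\theta).
\]
Here, the second inequality uses the echoes of $\om_x[0]$ for the children $x$ of~$o$,
and the third uses \eqref{echo} and Lemma~\ref{key}. Letting $\theta\downarrow\al$
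gives~(2).

By (1), $e^{-\al t}U(dt)$ is a renewal measure, and so gives bounded mass to intervals of
length~$1$. Thus $U[0,t]\le Ce^{\al t}$. From~\eqref{unique},
$\ex N(t)=1+\ex\sum_{x\in\II_0}U[0,t-\tau(x)]\le Ce^{\al t}$, and then
$m'(t)\le Ce^{\al t}$ by~\eqref{echo}.

Finally, classify the ordered pairs of vertices reached by the echo by time $t$ according
to their last common ancestor~$w$. Below the children $x$ of~$w$, the echo is contained
in the echoes of the independent environments $\om_x[\s'(w)]$. Given $\s'(w)=s\le t$, the
mean number of pairs belonging to $w$ is therefore at most
\[
 1+2\nu m'(t-s)+m'(t-s)^2\sum_kk(k-1)q_k\le Ce^{2\al(t-s)}.
\]
Summing over $w$ gives $\ex\{N'(t)^2\}\le Ce^{2\al t}\hat m'(2\al)$.
\end{proof}

\subsection{The limit random variable}\label{limit}

The \emph{state} $X(t)$ is the ordered tree of vertices with $\tau\le t$, together with
its stubs, and with the vertices of $\xi_t$ marked. For $\tau(w)\le t$, the \emph{fringe}
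$X^w(t)$ is the part of $X(t)$ that lies in~$\TT_w$. The set of possible states is
countable. For a function $f$ from states to $[0,1]$, put
\[
 N^f(t):=\sum_{w\colon\tau(w)\le t}f(X^w(t)).
\]
We begin with first moments. Fix $f$ and~$H$. In a planted environment, using the states
of the direct process, define
\[
 Z(t):=\sum_{w\ H\text{-clear}}f(X^w(t))\,I[t-H\le\s(w)\le t].
\]
Let $\chi(t)$ be the mean number of near misses $w$ with $t-H\le\s(w)\le t$. Both $Z(t)$
and $\chi(t)$ are zero for $t<0$. By~\eqref{near},
\begin{equation}\label{chi}
 e^{-\al t}\chi(t)\ \text{is bounded and integrable, and tends to $0$ as }t\to\infty .
\end{equation}

\begin{lem}\label{mean}
The function $e^{-\al t}\ex Z(t)$ is bounded, and has a limit $a_H(f)$ as $t\to\infty$.
\end{lem}

\begin{proof}
Let $w\ne o$ be clear, and let $x$ be the primitive vertex that screens it. If $w$ is
$H$-clear in~$\om_x$, then, by Lemma~\ref{screen}\,(2) and~(3), it makes the same
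contribution to $Z(t)$ as to $Z_x(t-\s(x))$. Otherwise it is a near miss in~$\om_x$.
Hence $z(t):=\ex Z(t)$ satisfies
\[
 z=g+F*z,\qquad\text{where}\quad 0\le g(t)\le I[0\le t\le H]+(F*\chi)(t).
\]
By \eqref{chi} and Lemma~\ref{moments}\,(1), $e^{-\al t}g(t)$ is bounded and integrable,
and tends to~$0$. Also $z\le m$ is locally bounded. For an absolutely continuous
distribution with finite mean, and a forcing term with these three properties, the
locally bounded solution of the renewal equation converges (Asmussen~\cite{Asmussen},
Corollary~VI.1.3). Apply this to $e^{-\al t}z(t)$.
\end{proof}

\begin{thm}\label{KS}
There are a random variable $W\ge0$, with $0<\ex W<\infty$, and a probability
distribution $\pi$ on the set of states, such that, for every~$f$,
\[
 e^{-\al t}N^f(t)\to\pi(f)\,W\quad\text{in $L^1$, as }t\to\infty .
\]
In particular, $e^{-\al t}N(t)\to W$ and $e^{-\al t}|\xi_t|\to\pi_1W$ in~$L^1$, for a
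constant $\pi_1>0$. The event $\{W>0\}$ coincides a.s.\ with survival.
\end{thm}

\begin{proof}
Fix $H$, and let $Y(t):=e^{-\al t}\sum_wf(X^w(t))\,I[t-H\le\tau(w)\le t]$. For $t>r+H$,
\eqref{unique} and Lemma~\ref{screen}\,(3) show that
\begin{equation}\label{decomp}
 Y(t)=e^{-\al t}\sum_{x\in\II_r}Z_x(t-\tau(x))+\rho_r(t),
\end{equation}
where the remainder $\rho_r(t)\ge0$ comes from near misses in the environments~$\om_x$.
Thus $\ex\rho_r(t)\le e^{-\al t}\ex\sum_{x\in\II_r}\chi(t-\tau(x))$. This tends to $0$ as
$t\to\infty$, by \eqref{chi}, Lemma~\ref{moments}\,(2) and dominated convergence.

Let $\FF_r$ be generated by all marks up to time $r$, and by the offspring numbers of the
vertices with $\tau\le r$. On $\{\tau(x)>r\}$, it is contained in $\HH_x(\tau(x))$. So
\eqref{fresh}, \eqref{decomp}, Lemma~\ref{mean} and dominated convergence give
\begin{equation}\label{cond-mean}
 \ex\{Y(t)\mid\FF_r\}\to a_H(f)Q_r\ \text{ in }L^1,\qquad
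 Q_r:=\ex\Bigl\{\sum_{x\in\II_r}e^{-\al\tau(x)}\Bigm|\FF_r\Bigr\}.
\end{equation}
Note that $Q_r$ depends on neither $f$ nor~$H$.

We next show that $Y(t)$ is close to this conditional mean. Take $s<r$. For each stub $b$
at time~$s$, let $\TT_b$ be the subtree beyond it, and put
\[
 Y_b:=e^{-\al t}\sum_{x\in\II_s\cap\TT_b}Z_x(t-\tau(x))\,I[\tau(x)\le r].
\]
By \eqref{decomp}, with $s$ in place of~$r$, and by Lemma~\ref{mean},
\[
 \limsup_{t\to\infty}\ex\Bigl|Y(t)-\sum_bY_b\Bigr|
 \le C\,\ex\sum_{x\in\II_s}e^{-\al\tau(x)}I[\tau(x)>r]=:\e(s,r),
\]
and $\e(s,r)\to0$ as $r\to\infty$, for fixed~$s$. The times $\tau(x)\le r$ are
$\FF_r$-measurable, and all ancestors of $x\in\TT_b$ that have $\tau>s$ belong
to~$\TT_b$. Given $\FF_r$, $Y_b$ is thus a function of the unrevealed offspring numbers
in~$\TT_b$, and of the marks after time $r$ in $\TT_b$ and on~$b$. Hence the $Y_b$ are
conditionally independent.

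Furthermore, $e^{\al t}Y_b$ is at most the number of vertices of $\TT_b$ infected by
time~$t$. Given that $b$ is a stub at time~$s$, this is stochastically smaller than
$N'(t-s)$. By Lemma~\ref{moments}\,(3),
\[
 \ex\,{\rm Var}\Bigl(\sum_bY_b\Bigm|\FF_r\Bigr)\le\ex\sum_bY_b^2
 \le C\,\ex B(s)\,e^{-2\al s}\le Ce^{-\al s}.
\]
With \eqref{cond-mean}, this gives
$\limsup_t\ex|Y(t)-a_H(f)Q_r|\le2\e(s,r)+Ce^{-\al s/2}$. Letting $r$ and then $s$ tend to
infinity, we find that $Y(t)$ is Cauchy in~$L^1$, and that its limit is also the $L^1$
limit of $a_H(f)Q_r$ as $r\to\infty$.

Now $0\le e^{-\al t}N^f(t)-Y(t)\le e^{-\al t}N(t-H)$, which has mean at most
$Ce^{-\al H}$, with $C$ not depending on~$H$. Hence $e^{-\al t}N^f(t)$ converges
in~$L^1$; call the limit $W$ when $f=1$. If the root has law~$q$, then $\ex W>0$, because
$M(t)\ge e^{\al t}$. If it has law~$p$, then $\ex N(t)\ge\e m(t-1)$ for some $\e>0$, and
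again $\ex W>0$. It follows that $a_H(1)>0$ for large~$H$, so that $Q_r$ converges in
$L^1$ to some $Q\ne0$. The limit of $e^{-\al t}N^f(t)$ is then $\lim_Ha_H(f)Q$, which is
a constant multiple $\pi(f)$ of~$W$.

The functional $\pi$ is positive and additive, with $\pi(1)=1$. If $t-H\le\tau(w)\le t$,
then the number of vertices and stubs of $X^w(t)$ is at most the number explored by the
two processes of $\om_w$ by time~$H$. This number is a.s.\ finite and independent
of~$\tau(w)$. The remaining vertices contribute at most $Ce^{-\al H}$ to the mean. Hence
$\pi$ is tight, and is a probability distribution.

A vertex first infected in $(t-1,t]$ is still infected at time $t$ with probability at
least~$e^{-1}$. Thus $\ex|\xi_t|\ge e^{-1}\ex\{N(t)-N(t-1)\}$, and $\pi_1>0$. Finally,
$W=0$ on extinction. With $\mathcal K_i$ as in Lemma~\ref{rate}, \eqref{sandwich} shows
that $\pr[W>0\mid\mathcal K_i]$ is bounded away from zero on $\{\tau(x_i)<\infty\}$. So
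$W>0$ a.s.\ on survival, by L\'evy's zero--one law.
\end{proof}

\begin{rem}\label{regular}
Theorem~\ref{KS} shows that, if $\nu>1$, then \eqref{super} is equivalent to $\al>0$. On
the $d$-regular tree, $d\ge3$, the process survives exactly when $\la$ exceeds the
critical value, and $\ex|\xi_t|$ then grows exponentially \cite{MSZ,Liggett}. Since
$\ex|\xi_t|\le1+dm'(t)\le CM(t)$, \eqref{super} holds for precisely these values
of~$\la$.
\end{rem}

\subsection{Intersection asymptotics}\label{intersection}

From now on, the root has offspring law~$p$, and $W$ is the corresponding limit. Let
$X=X(t)$ and $X'=X'(t)$ be the states of two independent processes, with limits $W$
and~$W'$, and fix $L>0$.

Given stubs $b$ of $X$ and $b'$ of~$X'$, and $k\ge0$, form a tree as follows. Make $b$
and $b'$ the first and last edges of a path with $k$ new interior vertices; if $k=0$,
they become a single edge. We call this path a \emph{bridge} of order~$k$. Independently,
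give each interior vertex $j-1$ further stubs with probability $jq_j/\nu$. Then attach an
independent Galton--Watson tree with offspring law $q$ to every remaining stub. On the
resulting tree, run a new graphical construction for time~$L$. There is
\emph{transmission} if an infection path leads from a marked vertex of $X$ at time $0$ to
a marked vertex of $X'$ at time~$L$. Define
\begin{equation}\label{J-def}
 J:=\sum_{b,b'}\sum_{k\ge0}\nu^k\,\pr[\text{transmission}\mid X,X'] .
\end{equation}

We need a local version of~$J$. The \emph{$R$-neighbourhood} of a bridge consists of the
bridge, and of all edges that have an end at distance less than $R$ from it. The bridge
\emph{transmits locally} if it has order at most~$R$, and there is transmission within
its $R$-neighbourhood. A \emph{spur} is a self-avoiding path with $R$ edges that starts
on the bridge and does not meet it again. The bridge is \emph{doubtful} if it is
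passable, and either has order greater than~$R$, or has a spur that is passable in one of
its two directions. Then
\begin{equation}\label{dichotomy}
 \text{transmission implies that some bridge transmits locally or is doubtful.}
\end{equation}
Indeed, consider the part of the infection path between its first visit to $X'$ and its
last previous visit to~$X$. Erasing loops from it gives a passable bridge. If the
infection path is not contained in the $R$-neighbourhood of this bridge, then part of it
runs between the bridge and a vertex at distance at least~$R$, and erasing loops from
that part gives a passable spur. This argument applies in any graph containing $X$
and~$X'$.

Let $J_R$ and $J_R^*$ be defined as in~\eqref{J-def}, using the events that the bridge
transmits locally, and that it is doubtful. Then $J_R\le J\le J_R+J_R^*$.

If the inner end of a stub has an ancestor $w$ that is $R$ generations above it, define
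the \emph{type} of the stub to be $X^w(t)$, with the stub distinguished. Let $B_\beta(t)$
be the number of stubs of type~$\beta$. There are constants $\pi_\beta$, with finite sum,
such that
\begin{equation}\label{types}
 \sum_\beta|e^{-\al t}B_\beta(t)-\pi_\beta W|
 +e^{-\al t}\Bigl\{B(t)-\sum_\beta B_\beta(t)\Bigr\}\to0\quad\text{in }L^1 .
\end{equation}
Each term of the first sum converges by Theorem~\ref{KS}, and the stubs without a type
lie in the first $R+1$ generations. To control the tail of the sum, let $D_w$ be the
number of descendants of $w$ that are $R+1$ generations below it; $D_w$ is integrable and
independent of~$\tau(w)$. If $f$ is the indicator of the complement of a finite set of
states, then the number of stubs whose type has its state outside that set is at most
\[
 jN^f(t)+\sum_{w\colon\tau(w)\le t}D_wI[D_w>j].
\]
Choosing first $j$ and then the finite set large enough, the mean of this is eventually
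an arbitrarily small multiple of~$e^{\al t}$. This proves~\eqref{types}.

\begin{lem}\label{J-lemma}
For each~$L$, $\lim_{R\to\infty}\sup_te^{-2\al t}\ex J_R^*=0$, and there is a constant
$a(L)$ such that $e^{-2\al t}J\to a(L)WW'$ in~$L^1$. The quantities
$\kappa_L:=\mu^{-1}e^{-\al L}a(L)$ are bounded away from $0$ and $\infty$ for large~$L$.
\end{lem}

\begin{proof}
The mean number of spurs starting at a given interior vertex of the bridge is at most
$C\nu^R$, since $q$ has finite variance. For spurs starting at the inner end of~$b$, note
that, given~$X$, the tree on that side of the bridge has the same law as the part of
$\TT$ that is not beyond~$b$. Together with~$b$, such a spur forms a self-avoiding path
with $R+1$ edges, whose vertex $w$ nearest to $o$ has $\tau(w)\le t$. Since $\TT_w$ is
independent of~$\tau(w)$, the mean number of these paths is at most
$C(R+2)\nu^R\ex N(t)$. The same holds for~$b'$. A spur has no edge in common with the
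bridge, and so \eqref{passable} gives
\[
 \ex J_R^*\le Ce^{2\al t}\sum_{k\ge0}\frac{\nu^k(\la L)^{k+1}}{(k+1)!}
 \Bigl\{I[k>R]+(k+R+2)\frac{(\nu\la L)^R}{R!}\Bigr\},
\]
proving the first assertion.

The contribution of a pair $(b,b')$ to $J_R$ is bounded, and is a function of their two
types. By \eqref{types} and independence, $e^{-2\al t}J_R$ converges in $L^1$ to a
constant multiple of~$WW'$. Letting $R\to\infty$ gives the second assertion.

For the bounds, recall that summing over the vertices $y$ in generation $k$ of a
Galton--Watson tree with offspring law $q$ is equivalent, in expectation, to multiplying
by $\nu^k$ and giving the ancestors of $y$ the offspring law $(jq_j/\nu)$. Regard the
tree beyond $b$ as planted, and the inner end of $b'$ as~$y$. The first hitting time of
$y$ does not depend on what lies beyond it. Transmission requires the echo to reach $y$
by time~$L$, and hence $\ex J\le\{\ex B(t)\}^2m'(L)\le Ce^{2\al t+\al L}$.

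Conversely, suppose that the inner ends of $b$ and $b'$ are both marked. For
transmission, it is enough that an arrow crosses $b$ before time $1$ and before its inner
end recovers, that the direct process so started first reaches $y$ after a further time
in $(L-2,L-1]$, and that $y$ does not recover in the next two units of time. Such a pair
thus contributes at least $\e\{m(L-1)-m(L-2)\}$ to~$J$, for some $\e>0$. A vertex first
infected in $(t-1,t]$ is marked, and has a stub at time~$t$, with probability at least
$(1-q_0)e^{-1-\la}$. Both $e^{-\al t}m(t)$ and $e^{-\al t}\ex N(t)$ have positive limits,
by Theorem~\ref{KS}. Hence $\ex J\ge e^{2\al t+\al L}/C$ for large $L$ and~$t$.
\end{proof}

\section{The deterministic phase}\label{deterministic}

\subsection{Outline}\label{outline}

Let $\xi^n$ be the contact process on $G_n$, started from a uniformly chosen vertex~$u$,
and let $N_n(t)$ be the number of vertices that it has infected by time~$t$. Fix a
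sequence $s_n\to\infty$ with $s_n\le(3\al)^{-1}\log n$, and define
\[
 W_n:=e^{-\al s_n}N_n(s_n),\qquad \phi(z):=\ex e^{-zW}.
\]
For real~$x$, put $T:=\al^{-1}(\log n+x)$ and $Y_n(x):=n^{-1}|\xi^n_T|$. If $v_1$ and
$v_2$ are independent uniform vertices, then
\begin{equation}\label{sample}
 \{1-Y_n(x)\}^j=\pr[v_1,\ldots,v_j\notin\xi^n_T\mid G_n,\xi^n],\qquad j=1,2 .
\end{equation}
We divide $[0,T]$ into three intervals, of lengths $t$, $L$ and~$t$, where $L$ is large
but fixed. Thus
\begin{equation}\label{t-def}
 t:=\tfrac12(T-L),\qquad e^{\al t}=\delta\sqrt n,\qquad \delta:=e^{(x-\al L)/2}.
\end{equation}
In the first interval, we run the process from~$u$. In the last, we run the process from
$\{v_1,\ldots,v_j\}$ with time and arrows reversed; given~$G_n$, this is an independent
contact process. One of the $v_i$ belongs to $\xi^n_T$ exactly when an infection path in
the middle interval joins the two resulting sets.

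Since $\delta$ is small, the two outer processes are unlikely to meet themselves or each
other, and can be replaced by processes on trees. Since $L$ is fixed, a connection in the
middle interval is a local event, and the number of connections is approximately Poisson.

\subsection{Constructions}\label{constructions}

Let $\ell=\ell_n\sim\mu n$ be the number of half-edges of~$G_n$. We reveal the pairing as
the processes need it. The degree of a vertex is revealed when it is first infected, and
a half-edge is paired when an arrow first leaves along it from an infected vertex. This
is done first for the forward process, and then for the reversed one. Vertices infected
by either are called \emph{explored}.

\begin{lem}\label{coupling}
Suppose that $e^{\al t}\le\delta\sqrt n$, where $\delta\le1$. The explorations from
$u,v_1,\ldots,v_j$ up to time $t$ can be coupled with $j+1$ independent processes on
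copies of $\TT$ in such a way that, on an event $A_n$ of probability at least
$1-C\sqrt\delta-o(1)$, they form disjoint copies of the states $X,X_1,\ldots,X_j$ of
these processes at time~$t$. Given the $\s$-field $\mathcal G_n$ generated by the tree
processes and the explorations, the remaining half-edges are paired uniformly.
\end{lem}

\begin{proof}
By~\eqref{degrees}, the starting vertices can be taken to be distinct and to have the
degrees of the roots, except with probability~$o(1)$. At each pairing, choose one of all
$\ell$ half-edges uniformly, repeating the choice if it is not available. By
\eqref{degrees}, the degree of the vertex first chosen can be made equal to that of the
new tree vertex, except with probability $O(n^{-1/2})$. The coupling fails if the degrees
differ, or if the vertex has already been explored; the explorations are then completed
separately. Until this happens, we use the same marks on the graph and on the trees.

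By Lemma~\ref{moments}\,(3) and Markov's inequality, the three states have more than
$\sqrt{\delta n}$ vertices and half-edges in all with probability at most
$C\sqrt\delta$. The probability of a failure before this total is exceeded is at most
$\sqrt{\delta n}\,\{Cn^{-1/2}+\sqrt{\delta n}/\ell\}\le C\sqrt\delta$. The remaining
half-edges are paired last, using independent randomness.
\end{proof}

Write $W,W^{(1)},\ldots,W^{(j)}$ for the limit random variables of the tree processes,
and $J^{(i)}$, $J^{(i)}_R$, $J^{*(i)}_R$ for the quantities of
Section~\ref{intersection} computed from $X$ and~$X_i$. Let $B$ be the number of stubs
of~$X$, and $B'$ that of $X':=X_1\cup\cdots\cup X_j$. In~$G_n$, a bridge of order $k$ is
a path from a stub of $X$ to a stub of $X'$ through $k$ distinct unexplored vertices.

\subsection{Calculations}\label{calculations}

\begin{lem}\label{poisson}
Fix $x$, and $L>0$ such that $\delta\le1$ in~\eqref{t-def}. Then, for $j=1,2$,
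\[
 I[A_n]\,\Bigl|\,\pr[v_1,\ldots,v_j\notin\xi^n_T\mid\mathcal G_n]
 -\exp\Bigl\{-\kappa_Le^xW\sum_{i=1}^jW^{(i)}\Bigr\}\Bigr|\to0\quad\text{in probability}.
\]
\end{lem}

\begin{proof}
We work on $A_n$, conditionally on~$\mathcal G_n$, and fix~$R$. Passing to a further
subsequence of any given subsequence, we may assume that \eqref{types} and the
convergence of $e^{-\al t}N(t)$ hold a.s., for each tree. Then there are $O(\sqrt n)$
explored vertices and stubs. The numbers of stubs of the various types, divided
by~$\sqrt n$, converge in~$\ell^1$.

We first dispose of long bridges. Let $k_n:=\lceil\log n\rceil$. A given set of
$e\le k_n+1$ compatible pairings has probability $(1+o(1))\ell^{-e}$. If $d_v$ is the
degree of~$v$, then $\sum_vd_v(d_v-1)\sim\nu\ell$, by~\eqref{degrees}. The mean number
of bridges of order $k$ is therefore at most
\begin{equation}\label{bridge-mean}
 (1+o(1))\,\ell^{-1}BB'\{\nu+o(1)\}^k,
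\end{equation}
uniformly for $k\le k_n$. A passable bridge of larger order begins with a passable path
through $k_n$ unexplored vertices, and the mean number of these is at most
$2B(2\nu\la L)^{k_n}/k_n!=o(1)$. Hence the probability that there is a passable bridge of
order greater than $R$ is at most
\begin{equation}\label{long}
 \e_R\,\ell^{-1}BB'+o(1),\qquad\text{where}\quad
 \e_R:=2\sum_{k>R}\frac{(2\nu)^k(\la L)^{k+1}}{(k+1)!}.
\end{equation}

We now turn to bridges of order $k\le R$. A \emph{pattern} specifies the index~$i$, the
order~$k$, the types $\beta$ and $\beta'$ of the two stubs, and one possible outcome of
the $R$-neighbourhood in the tree of Section~\ref{intersection}, including the degrees of
all of its vertices. A bridge in $G_n$ has this pattern if its $R$-neighbourhood is a
copy of that tree, in which the new vertices are distinct and unexplored.

For a new vertex of degree~$d$, there are $(dp_d/\mu+o(1))\ell$ choices of the vertex and
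of the half-edge by which it is entered. If it lies on the bridge, there are $d-1$
choices of the half-edge by which the bridge leaves it. The number of pairings required
is one more than the number of new vertices. The mean number of bridges with the pattern
is thus
\begin{equation}\label{pattern}
 \ell^{-1}B_\beta B^{(i)}_{\beta'}\,\nu^k\,P+o(1),
\end{equation}
where $B^{(i)}_{\beta'}$ counts stubs of~$X_i$, and $P$ is the probability of the
specified outcome in the construction of Section~\ref{intersection}.

Consider next a connected union of the neighbourhoods of finitely many bridges with given
patterns. Suppose that its explored part has $a$ connected pieces, and that it has $v$
unexplored vertices and $e$ new edges. Then $a\ge2$ and $e\ge a+v-1$. The degrees
involved are bounded, so that each piece can be placed in $O(\sqrt n)$ ways, and the mean
number of copies of the union is $O(n^{a/2+v-e})$. This is $O(n^{-1/2})$ unless $a=2$ and
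$e=v+1$, in which case the union contains only one bridge. In any joint factorial moment
of the pattern counts, tuples with overlapping neighbourhoods therefore contribute
$o(1)$, and disjoint tuples contribute the product of the means~\eqref{pattern}, up
to~$o(1)$. By the method of moments, the counts converge to independent Poisson random
variables.

Summed over all patterns of order~$k$, the limits of \eqref{pattern} give the limit
of~\eqref{bridge-mean}. So, except on an event of arbitrarily small probability, all
bridges of order at most $R$ have patterns from a fixed finite set, and have disjoint
neighbourhoods. The marks in disjoint neighbourhoods are independent. Consequently, the
probability that no bridge transmits locally is
$\exp\{-\ell^{-1}\sum_iJ_R^{(i)}\}+o(1)$, and the probability that some bridge of order
at most $R$ is doubtful is at most $\ell^{-1}\sum_iJ_R^{*(i)}+o(1)$.

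Combining this with \eqref{dichotomy} and~\eqref{long}, we have
\[
 \Bigl|\pr[v_1,\ldots,v_j\notin\xi^n_T\mid\mathcal G_n]
   -\exp\Bigl\{-\ell^{-1}\sum_iJ^{(i)}\Bigr\}\Bigr|
 \le\ell^{-1}\Bigl\{2\sum_iJ_R^{*(i)}+\e_RBB'\Bigr\}+o(1),
\]
where the last term tends to zero in probability. Since $e^{2\al t}\le n$,
Lemma~\ref{J-lemma} shows that the mean of the first term on the right tends to $0$ as
$R\to\infty$, uniformly in~$n$. By Lemma~\ref{J-lemma} and~\eqref{t-def},
$\ell^{-1}J^{(i)}\to\kappa_Le^xWW^{(i)}$ in~$L^1$, and the lemma follows.
\end{proof}

The one and two point estimates now combine to give concentration, as in~\cite{BR}.

\begin{lem}\label{variance}
For $x$ and $L$ as in Lemma~\ref{poisson},
\[
 \limsup_{n\to\infty}\ex\bigl\{1-Y_n(x)-\phi(\kappa_Le^xW_n)\bigr\}^2\le Ce^{(x-\al L)/4},
\]
where $C$ depends on neither $x$ nor~$L$.
\end{lem}

\begin{proof}
Write $\Psi_n:=\phi(\kappa_Le^xW_n)$. For large~$n$, $s_n\le t$, so that $W_n$ is
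$\mathcal G_n$-measurable. On~$A_n$, it is equal to $e^{-\al s_n}N(s_n)$, which converges
to $W$ in~$L^1$. By \eqref{sample} and Lemmas \ref{coupling} and~\ref{poisson}, each of
the three quantities $\ex\{(1-Y_n(x))^j\Psi_n^{2-j}\}$, $j=0,1,2$, is within
$C\sqrt\delta+o(1)$ of
\[
 \ex\Bigl\{\exp\Bigl(-\kappa_Le^xW\sum_{i=1}^jW^{(i)}\Bigr)\phi(\kappa_Le^xW)^{2-j}\Bigr\}
 =\ex\{\phi(\kappa_Le^xW)^2\}.
\]
The right hand side does not depend on~$j$. Expanding the square gives the result.
\end{proof}

We can now prove the pathwise approximation. By Lemma~\ref{J-lemma}, there is a sequence
of values $L\to\infty$ along which $\kappa_L$ has a limit $\kappa\in(0,\infty)$. Define
$h(x):=1-\phi(\kappa e^x)$, as in~\eqref{h-def}. Since $ye^{-y}\le1/e$, we have
$0<h'\le1/e$. Also $h(\infty)=\pr[W>0]=\zeta$ is the probability of survival on~$\TT$, by
Theorem~\ref{KS}.

\begin{thm}\label{main}
Assume \eqref{degrees} and~\eqref{super}. Let $\al$ be as in Lemma~\ref{rate}, let $W$ be
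the limit in Theorem~\ref{KS} for the tree with root law~$p$, and let
$W_n=e^{-\al s_n}N_n(s_n)$, where $s_n\to\infty$ and $s_n\le(3\al)^{-1}\log n$. Then
$W_n\to W$ in distribution and, for every real~$x_0$,
\[
 \sup_{0\le t\le\al^{-1}(\log n+x_0)}
 \bigl|\,n^{-1}|\xi^n_t|-h(\al t-\log n+\log W_n)\bigr|\to0\quad\text{in probability}.
\]
\end{thm}

\begin{proof}
The convergence of $W_n$ follows from Theorem~\ref{KS} and from Lemma~\ref{coupling},
applied at time $s_n$ with $\delta$ arbitrarily small. The bound on $h'$ implies that
$\sup_{z\ge0}|\phi(\kappa_Lz)-\phi(\kappa z)|\le|\log(\kappa_L/\kappa)|$. Letting
$L\to\infty$ along the chosen sequence in Lemma~\ref{variance}, we obtain
\begin{equation}\label{pointwise}
 Y_n(x)-h(x+\log W_n)\to0\quad\text{in $L^2$, for each }x .
\end{equation}

Divide a bounded interval of values of $x$ by points $x^{(i)}$ at spacing~$\eta$. With
probability tending to~$1$, each of the corresponding time intervals contains at most
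$2\eta n/\al$ recovery marks. In that case,
\[
 Y_n(x^{(i)})-2\eta/\al\le Y_n(x)\le Y_n(x^{(i+1)})+2\eta/\al,
 \qquad x^{(i)}\le x\le x^{(i+1)} .
\]
Since $h$ is Lipschitz and $\eta$ is arbitrary, the convergence in \eqref{pointwise} is
uniform on bounded intervals, in probability.

It remains to consider times before $T=\al^{-1}(\log n+x)$, where $x$ is large and
negative. Take $t=T/2$, and run the reversed process from $v_1$ during $[t,T]$, now with
$v_1$ kept infected throughout. If $v_1\in\xi^n_s$ for some $s\le T$, then the forward
and reversed explorations have a vertex in common. On~$\TT$, the process with its root
kept infected consists of the root and of the echoes of $\om_y[0]$, for the children $y$
of the root. It therefore still explores on average at most $Ce^{\al t}$ vertices and
half-edges, and the proof of Lemma~\ref{coupling} applies without change, with
$\delta=e^{x/2}$. Hence
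\[
 \ex\sup_{s\le T}n^{-1}|\xi^n_s|\le n^{-1}\ex N_n(T)\le Ce^{x/4}+o(1).
\]
On the same range of times, the approximating curve is at most $\kappa e^xW_n\ex W$, and
the $W_n$ are tight. Letting $x\to-\infty$ completes the proof.
\end{proof}

Since the limit of $\ex Y_n(0)$ determines $\kappa$, it follows that
$\kappa=\lim_{L\to\infty}\kappa_L$, without passing to a subsequence. Because $h$ is
continuous and strictly increasing, the theorem also gives the time at which any given
prevalence is first reached.

\begin{cor}
For $0<\e<\zeta$, let $T_{n,\e}:=\inf\{t\colon|\xi^n_t|\ge\e n\}$. Then
\[
 \al T_{n,\e}-\log n\ \to\ h^{-1}(\e)-\log W
\]
in distribution on $(-\infty,\infty]$.
\end{cor}

\subsection{Simple graphs}\label{simple-sect}

\begin{thm}\label{simple}
Under \eqref{super}, the conclusions of Theorem~\ref{main} also hold
\begin{itemize}
\item[(1)] for the uniformly chosen simple graph with degrees
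 satisfying~\eqref{degrees}, and in particular for the random $d$-regular graph, $d\ge3$;
\item[(2)] for the Erd\H os--R\'enyi graph $G(n,\mu/n)$, $\mu>1$, with $p=q={\rm Po}(\mu)$.
\end{itemize}
\end{thm}

\begin{proof}
The graph in (1) is $G_n$ conditioned to be simple. Since $\sum_kk^2p_k^{(n)}$ is
bounded, the probability that $G_n$ is simple is bounded away from zero
(Janson~\cite{Janson}). Convergence in probability is therefore preserved, and only the
limit law of $W_n$ needs attention.

Under~\eqref{degrees}, $G_n$ converges locally in probability to~$\TT$ (van der
Hofstad~\cite{Hofstad}, Theorem~4.1), and so the same is true after conditioning. Hence
$N_n(r)\to N(r)$ in distribution for each fixed~$r$. Before conditioning,
Lemma~\ref{coupling} and Theorem~\ref{KS} give
\[
 \lim_{r\to\infty}\limsup_{n\to\infty}\pr[\,|W_n-e^{-\al r}N_n(r)|>\e]=0
 \quad\text{for all }\e>0,
\]
and this too is preserved. It follows that $W_n\to W$ in distribution.

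Given its degrees, $G(n,\mu/n)$ is a uniformly chosen simple graph. Put
$\gamma_k:=\mu^k/k!$, which bounds the probability that a binomial random variable with
mean at most $\mu$ takes the value~$k$. Two degrees are independent, given whether the
edge between the two vertices is present, and hence, for $k\ge1$,
\[
 n\,{\rm Var}\,p_k^{(n)}\le\gamma_k+\mu(\gamma_{k-1}+\gamma_k)^2 .
\]
The total variation distance between ${\rm Bi}(n-1,\mu/n)$ and ${\rm Po}(\mu)$ is
$O(n^{-1})$, so that $\sum_kk|\ex p_k^{(n)}-p_k|=O(n^{-1/2})$, by the Cauchy--Schwarz
inequality. These bounds show that $\sqrt n\sum_kk|p_k^{(n)}-p_k|$ is bounded in
probability, and that $\sum_kk^2p_k^{(n)}\to\sum_kk^2p_k$ in probability. Outside an
event of arbitrarily small probability, the degrees thus satisfy~\eqref{degrees}
uniformly. Part~(2) follows from~(1) by conditioning on them.
\end{proof}

\end{document}
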